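\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Small gain conditions for set-valued contractions\\
and a problem of Reich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study set-valued maps whose variation is bounded by nonlinear gains and ask
which gains force a fixed point. For compact values these are the gains that
satisfy the small gain condition. For closed bounded values they are exactly
the gains whose gain operator has summable iterates. This gives a negative
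answer to a question posed by Reich in 1974. The answer remains negative for
maps with convex values on the unit simplex of $\ell^1$.
\end{abstract}

\section{Introduction}

Fixed points of set-valued maps describe the equilibria of difference
inclusions and the solutions of differential and integral inclusions. The basic
existence result is due to Nadler \cite{Nad69}. It states that a map with
nonempty closed bounded values on a complete metric space has a fixed point if
it contracts the Hausdorff distance by a constant factor. For single-valued
maps the constant factor can be replaced by a nonlinear gain that lies below
the identity, see \cite{Rak62,BoW69,Mat75}. Reich \cite{Rei72} proved the same
for maps with compact values. In 1974 he asked whether closed bounded values
suffice \cite{Rei74}, see also \cite{Rei83}.

The positive answers known to us all need a further hypothesis. Mizoguchi and
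Takahashi \cite{MiT89} assume that the contraction factor stays away from one
at small distances. Chen \cite{Che96} imposes a condition on the invariant sets
of the map. Factors that tend to one slowly enough are treated in
\cite{Jac95,DKL96,Sem02}. In particular, gains $t-ct^p$ with $1<p<2$ are
admissible \cite{DKL96}. The iterates of such gains are summable, and
summability is a classical sufficient condition \cite{Weg82}. To our knowledge
Reich's question has remained open, already for the gain $t/(1+t)$.

Nonlinear gains are also the subject of small gain theory
\cite{DRW07,DRW10,KaJ11}. For a network of hybrid systems, Dashkovskiy and
Kosmykov \cite{DaK13} collect the gains in an operator $\Gamma$ and weight the
subsystems by the componentwise maximum of the vectors
$a,\Gamma(a),\Gamma^2(a),\dots$ The operator does not increase these weights,
and this leads to a Lyapunov function for the network. The maximum of the
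iterates appears earlier in \cite{KaJ11}, and the use of such weights in
\cite{DRW10}.

In this paper we build a metric from weights of a similar form on an
infinite network in which every finite set of nodes drives one further node.
These weights define a complete metric space and a set-valued
contraction on it. Any fixed point of this contraction has to contain an
infinite path of the network. It follows that summability of the iterates is
necessary as well as sufficient, and hence that Reich's question has a negative
answer. We prove this for any finite matrix of gains. By a second construction
we show that convexity of the domain and of the values does not move the
threshold.

Section~\ref{sec:prel} fixes the notation and states the problem. The results
are given in Section~\ref{sec:main} and summarized in Section~\ref{sec:concl}.
Two proofs are deferred to the Appendix.

\section{Preliminaries}\label{sec:prel}

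We write $\R_+=[0,\infty)$ and $\N=\{0,1,2,\dots\}$. Inequalities, maxima and
minima of vectors are understood componentwise, and $s\not\geq s'$ means that
$s_i<s_i'$ for some $i$. For $s\in\R^n_+$ we put $|s|:=s_1+\dots+s_n$. The
vector of ones is $\one$. The symmetric difference of two sets is $A\sd B$, and
$r^+:=\max\{r,0\}$.

A \emph{gain} is a continuous nondecreasing function $\gamma:\R_+\to\R_+$ with
$\gamma(0)=0$. The strictly increasing gains form the class $\K$, and the
unbounded ones among them form the class $\K_\infty$. Powers of a map denote
its iterates.

\subsection{Interconnected set-valued maps}

To treat several coupled components at once we use the vector-valued metrics of
Perov \cite{Per64}.

\begin{definition}
A \emph{vector metric} on a nonempty set $X$ is a symmetric map
$d:X\times X\to\R^n_+$ that vanishes exactly on the diagonal and satisfies
$d(x,z)\leq d(x,y)+d(y,z)$. Completeness, boundedness and all topological
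notions refer to the metric $|d|$. The Hausdorff distance of $|d|$ is denoted
by $H$.
\end{definition}

\begin{definition}
Let $T$ assign to each $x\in X$ a nonempty set $T(x)\subset X$. We say that $T$
\emph{has the gains} $\gamma_{ij}$, $i,j=1,\dots,n$, if for all $x,y\in X$,
$u\in T(x)$ and $\varepsilon>0$ there is $v\in T(y)$ with
\begin{equation}\label{eq:gains}
d_i(u,v)\leq\max_j\gamma_{ij}(d_j(x,y))+\varepsilon,\qquad i=1,\dots,n.
\end{equation}
A \emph{fixed point} of $T$ is a point $x$ with $x\in T(x)$.
\end{definition}

For $n=1$ we have an ordinary metric space, and \eqref{eq:gains} says that
\begin{equation}\label{eq:scalar}
H(T(x),T(y))\leq\gamma(d(x,y)),\qquad x,y\in X.
\end{equation}
For $n\geq2$ the definition covers the systems of inclusions
$x_i\in T_i(x_1,\dots,x_n)$ on a product of $n$ metric spaces. The diagonal
gains $\gamma_{ii}$ need not vanish.

\subsection{The problem of Reich}

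The following result is proved in \cite{Rei72}.

\begin{theorem}\label{thm:reich}
Let $(X,d)$ be a complete metric space and let $\kappa:(0,\infty)\to[0,1)$
satisfy
\begin{equation}\label{eq:reich}
\limsup_{r\downarrow t}\kappa(r)<1\qquad\text{for all }t>0.
\end{equation}
If $T$ has nonempty compact values in $X$ and
$H(T(x),T(y))\leq\kappa(d(x,y))\,d(x,y)$ for all $x\neq y$, then $T$ has a
fixed point.
\end{theorem}

Reich's problem is whether ``compact'' can be replaced by ``closed and
bounded'' in this theorem. By \cite{MiT89} it can if \eqref{eq:reich} holds
also at $t=0$.

\section{Main results}\label{sec:main}

Our aim is to find all gains that guarantee a fixed point. As in
\cite{DRW07,DaK13} we associate with the gains the operator
$\Gamma:\R^n_+\to\R^n_+$,
\begin{equation}\label{eq:Gamma}
\Gamma(s)_i:=\max_j\gamma_{ij}(s_j),
\end{equation}
so that \eqref{eq:gains} becomes $d(u,v)\leq\Gamma(d(x,y))+\varepsilon\one$.
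This operator is continuous and monotone, fixes the origin and preserves finite
maxima. The \emph{small gain condition} is
\begin{equation}\label{eq:sgc}
\Gamma(s)\not\geq s\qquad\text{for all }s\in\R^n_+\setminus\{0\}.
\end{equation}
For $n=1$ it means that $\gamma(t)<t$ for all $t>0$. The weights used in
\cite{DaK13} are the values of the map
\begin{equation}\label{eq:Q}
Q(a):=\max\{a,\Gamma(a),\dots,\Gamma^{n-1}(a)\}.
\end{equation}
We need the following known properties of $Q$, see \cite{KaJ11}. A proof is
included in Appendix~\ref{app:Q}.

\begin{lemma}\label{lem:Q}
Let \eqref{eq:sgc} hold and let $a\in\R^n_+$. Then $\Gamma(Q(a))\leq Q(a)$.
Moreover, $\Gamma^k(a)\leq Q(a)$ for all $k\in\N$, and $\Gamma^k(a)\to0$ as
$k\to\infty$.
\end{lemma}

\subsection{Small gain theorems in complete spaces}

For compact values nothing beyond \eqref{eq:sgc} is required. The following
counterpart of Theorem~\ref{thm:reich} is proved in Appendix~\ref{app:compact}.

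\begin{theorem}\label{thm:compact}
Condition \eqref{eq:sgc} holds if and only if every map with compact values and
gains $\gamma_{ij}$ on a complete vector metric space has a fixed point.
\end{theorem}

Our main result shows that closed values lead to a different condition.

\begin{theorem}\label{thm:main}
For any gains $\gamma_{ij}$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] Every map with closed values and gains $\gamma_{ij}$ on a complete
vector metric space has a fixed point.
\item[(b)] Statement (a) holds for all spaces that are in addition bounded and
separable.
\item[(c)] The operator \eqref{eq:Gamma} satisfies
\begin{equation}\label{eq:sum}
\sum_{k=0}^\infty|\Gamma^k(s)|<\infty\qquad\text{for all }s\in\R^n_+.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial. The implication
(c)$\Rightarrow$(a) is the classical method of successive approximations, cf.\
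\cite{Nad69,Weg82}. The new part is (b)$\Rightarrow$(c).

\medskip\noindent
(c)$\Rightarrow$(a). Let $S(s)$ be the sum in \eqref{eq:sum}. On the set
$\{s\leq r\one\}$ the series is dominated by the series for $r\one$. Hence $S$
is continuous. It is also monotone, and $S(\Gamma(s))=S(s)-|s|$.

Take $x_0\in X$ and $x_1\in T(x_0)$. Given $x_{k+1}\in T(x_k)$, put
$s_k:=d(x_k,x_{k+1})$ and choose $\varepsilon_k>0$ with
$S(\Gamma(s_k)+\varepsilon_k\one)\leq S(\Gamma(s_k))+2^{-k}$. By
\eqref{eq:gains} there is $x_{k+2}\in T(x_{k+1})$ with
$s_{k+1}\leq\Gamma(s_k)+\varepsilon_k\one$. Then
\[
S(s_{k+1})\leq S(s_k)-|s_k|+2^{-k}.
\]
So $\sum_k|s_k|\leq S(s_0)+2$, and $x_k$ converges to some $x$. By
\eqref{eq:gains} the distance from $x_{k+1}$ to $T(x)$ is at most
$|\Gamma(d(x_k,x))|$, which tends to zero. Since $T(x)$ is closed, $x\in T(x)$.

\medskip\noindent
(b)$\Rightarrow$(c). Suppose first that $\Gamma(s)\geq s$ for some $s\neq0$.
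Take two points at distance $s$. The map that exchanges them has the gains
$\gamma_{ij}$ and no fixed point. Thus (b) implies \eqref{eq:sgc}.

Now let \eqref{eq:sgc} hold and suppose that
\begin{equation}\label{eq:div}
\sum_{k=0}^\infty|\Gamma^k(a)|=\infty
\end{equation}
for some $a$. By monotonicity we may assume that all components of $a$ are
positive. We construct a map that contradicts (b).

\smallskip\noindent
\emph{Step 1: the weights.} For $e\in\N$ let $P(e)$ be the set of positions of
the ones in the binary expansion of $e$, so that
\[
e=\sum_{j\in P(e)}2^j.
\]
This is Ackermann's bijection from $\N$ onto the family of finite subsets of
$\N$. We have $P(0)=\emptyset$, and $j<e$ for all $j\in P(e)$.

Consider the network with node set $\N$ in which the node $e$ is driven,
through $\Gamma$, by the nodes in $P(e)$. A \emph{path} is a sequence
$e_0,e_1,\dots$ with $e_{l-1}\in P(e_l)$ for all $l\geq1$. Every node is
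reached from $0$ by at least one path and by only finitely many. We place the
vector $a$ at the node $0$ and take the maximum of the iterates, as in
\eqref{eq:Q}:
\[
w(e):=\max\{\Gamma^k(a):\text{ there is a path }0=e_0,e_1,\dots,e_k=e\}.
\]
Since $\Gamma$ preserves maxima,
\begin{equation}\label{eq:w}
w(0)=a,\qquad w(e)=\max_{j\in P(e)}\Gamma(w(j))\quad\text{for }e\geq1.
\end{equation}
By Lemma~\ref{lem:Q} we have $w(e)\leq b:=Q(a)$ for all $e$. By \eqref{eq:div}
none of the iterates $\Gamma^k(a)$ is zero. Therefore $w(e)\neq0$ and
$\Gamma(w(e))\neq0$ for all $e$.

\smallskip\noindent
\emph{Step 2: the space.} For $A\subset\N$ put $w(A):=\sum_{e\in A}w(e)$.
Define
\[
X:=\{A\subset\N\setminus\{0\}:|w(A)|<\infty\},\qquad
d(A,B):=\min\{w(A\sd B),b\}.
\]
Then $d$ is a bounded vector metric, and
\begin{equation}\label{eq:single}
w(e)\leq d(A,B)\qquad\text{for all }e\in A\sd B.
\end{equation}
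Identify $A$ with the sequence whose $e$th entry is $|w(e)|$ for $e\in A$ and
zero otherwise. This makes $X$ a closed subset of $\ell^1$. The metric $|d|$
agrees with the $\ell^1$ distance whenever one of the two is smaller than
$\min_ib_i>0$. Hence $X$ is complete and separable.

\smallskip\noindent
\emph{Step 3: the map.} Fix $j\in\N$. By \eqref{eq:w}, every $e$ with
$j\in P(e)$ satisfies $|w(e)|\geq|\Gamma(w(j))|>0$. So a set $B\in X$ contains
only finitely many such $e$, and we can define
\[
\pi(B):=\{j\in\N:\text{ the number of }e\in B\text{ with }j\in P(e)
\text{ is odd}\}.
\]
Clearly $\pi(B\sd C)=\pi(B)\sd\pi(C)$. Put
\begin{equation}\label{eq:T}
T(A):=\{B\in X:\pi(B)=A\cup\{0\}\}.
\end{equation}
If $|d(B,B')|<|\Gamma(w(j))|$, then by \eqref{eq:single} the sets $B$ and $B'$
contain the same elements $e$ with $j\in P(e)$. Thus, for each $j$, the set of
all $B$ with $j\in\pi(B)$ is open and closed. It follows that $T(A)$ is closed.

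\smallskip\noindent
\emph{Step 4: the gains.} Let $A\neq A'$ belong to $X$, let $B\in T(A)$ and let
$\varepsilon>0$. The series $w(A\sd A')$ converges and $\Gamma$ is continuous
at zero. Hence $A\sd A'$ can be split into finitely or infinitely many disjoint
nonempty finite sets $F_0,F_1,\dots$ with
\[
|\Gamma(w(F_m))|\leq2^{-m}\varepsilon\qquad\text{for }m\geq1.
\]
Let $c_m\geq1$ be the number with $P(c_m)=F_m$, and let $C:=\{c_0,c_1,\dots\}$.
By \eqref{eq:w} and \eqref{eq:single},
\[
w(c_0)\leq\Gamma(d(A,A')),\qquad
w(c_m)\leq\Gamma(w(F_m))\quad\text{for }m\geq1.
\]
So $C\in X$ and $w(C)\leq\Gamma(d(A,A'))+\varepsilon\one$. Since the sets $F_m$
are disjoint, $\pi(C)=A\sd A'$. The set $B':=B\sd C$ therefore satisfies
\[
\pi(B')=A'\cup\{0\},\qquad d(B,B')\leq\Gamma(d(A,A'))+\varepsilon\one.
\]
This is \eqref{eq:gains}. Moreover $\{1\}\in T(\emptyset)$, because
$P(1)=\{0\}$. The argument just given then shows that all values of $T$ are
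nonempty.

\smallskip\noindent
\emph{Step 5: there is no fixed point.} Suppose that $B\in T(B)$, that is,
$\pi(B)=B\cup\{0\}$. Then every $j\in B\cup\{0\}$ lies in $P(e)$ for at least
one $e\in B$. Starting from $j=0$ we obtain an infinite path
$0=e_0<e_1<e_2<\dots$ with $e_k\in B$ for $k\geq1$. By the definition of the
weights, $w(e_k)\geq\Gamma^k(a)$. Now \eqref{eq:div} gives $|w(B)|=\infty$,
which contradicts $B\in X$.
\end{proof}

The case $n=1$ settles Reich's problem.

\begin{corollary}\label{cor:reich}
There are a bounded separable complete metric space $X$ and a map $T$ with
nonempty closed values in $X$ such that
\[
H(T(x),T(y))\leq\frac{d(x,y)}{1+d(x,y)},\qquad x,y\in X,
\]
and $T$ has no fixed point. In particular, Theorem~\ref{thm:reich} is false for
closed bounded values.
\end{corollary}

\begin{proof}
The gain $\gamma(t)=t/(1+t)$ has the iterates $\gamma^k(1)=1/(k+1)$, so
\eqref{eq:sum} fails. Apply Theorem~\ref{thm:main} and note that
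$\kappa(t)=1/(1+t)$ satisfies \eqref{eq:reich}.
\end{proof}

\begin{remark}
Let $\gamma$ be a gain with $\gamma(t)<t$ for all $t>0$ and $\gamma(t)=t-ct^p$
near zero, where $c>0$ and $p>1$. For $t>0$ the iterates $t_k:=\gamma^k(t)$
tend to zero, and $t_{k+1}^{1-p}-t_k^{1-p}\to c(p-1)$. Hence $t_k$ is of order
$k^{-1/(p-1)}$, and \eqref{eq:sum} holds exactly for $p<2$. So the range of
exponents in \cite{DKL96} is optimal.
\end{remark}

\begin{remark}
The map \eqref{eq:T} has an incremental Lyapunov function of the maximum form
used in \cite{DaK13}. Let $h(e)$ be the length of a shortest path from $0$ to
$e$, and put $V(A,A'):=\max_{e\in A\sd A'}2^{-h(e)}$ for $A\neq A'$. The sets
in Step~4 satisfy $V(B,B')=\frac12V(A,A')$. The orbit
\[
\emptyset,\ \{1\},\ \{1,2\},\ \{1,2,4\},\ \{1,2,4,16\},\ \dots
\]
is a Cauchy sequence for $V$, but its limit has infinite weight and does not
belong to $X$.
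\end{remark}

\begin{remark}
Unlike \eqref{eq:sgc}, condition \eqref{eq:sum} is not invariant under
nonlinear rescaling of the components. Let $n=2$, $\gamma_{11}=\gamma_{22}=0$,
$\gamma_{21}=g$ and $\gamma_{12}=\frac12g^{-1}$, where $g\in\K_\infty$ and
$g(t)=1/\ln(1/t)$ for small $t>0$. The loop gain
$\gamma_{12}\circ\gamma_{21}(t)=t/2$ is linear, and \eqref{eq:sgc} holds.
However, $\Gamma^{2k+1}(1,0)=(0,g(2^{-k}))$ is not summable.
\end{remark}

\subsection{A small gain theorem for convex values}

The space built above is totally disconnected. In a convex set a long step can
be divided into short ones, and convex values allow averaging. One might hope
that this restores the fixed point. We show that it does not.

Let $\omega\in\K$ be concave and put
\begin{equation}\label{eq:theta}
\theta(r):=r(1+\omega(r)),\qquad\gamma:=\theta^{-1}.
\end{equation}
The factor $\kappa(t)=\gamma(t)/t=1/(1+\omega(\gamma(t)))$ is continuous,
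decreasing and smaller than one for $t>0$, so it satisfies \eqref{eq:reich}. We
equip $\ell^1=\ell^1(\N)$ with the norm $\frac12\|\cdot\|_1$ and the
corresponding metric $d$, and we consider the closed bounded convex set
\[
\Delta:=\Bigl\{x\in\ell^1:x_i\geq0\text{ for all }i,\ \sum_ix_i=1\Bigr\}.
\]

\begin{theorem}\label{thm:convex}
Let $\gamma$ be given by \eqref{eq:theta}. The following statements are
equivalent.
\begin{enumerate}
\item[(a)] Every map on $\Delta$ that has nonempty closed convex values in
$\Delta$ and satisfies \eqref{eq:scalar} has a fixed point.
\item[(b)] $\int_0^1ds/\omega(s)<\infty$.
\item[(c)] $\sum_k\gamma^k(t)<\infty$ for all $t\geq0$.
\end{enumerate}
In particular, (a) fails for $\omega(s)=s$.
\end{theorem}

\begin{proof}
Concavity gives $\omega(\lambda s)\geq\lambda\omega(s)$ for $\lambda\in[0,1]$.
Since $\theta(r)/r$ increases, we also have
$\theta(\sum_ir_i)\geq\sum_i\theta(r_i)$ for summable $r_i\geq0$.

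\medskip\noindent
(b)$\Rightarrow$(c)$\Rightarrow$(a). For $t>0$ the numbers $t_k:=\gamma^k(t)$
decrease and satisfy $t_k=t_{k+1}(1+\omega(t_{k+1}))$. Hence
$\omega(t_k)\leq(1+\omega(t))\,\omega(t_{k+1})$ and
\[
t_{k+1}=\frac{t_k-t_{k+1}}{\omega(t_{k+1})}
\leq(1+\omega(t))\int_{t_{k+1}}^{t_k}\frac{ds}{\omega(s)}.
\]
Summation gives (c). Theorem~\ref{thm:main} shows that (c) implies (a).

\medskip\noindent
(a)$\Rightarrow$(b). Assume that the integral diverges. For $x\in\Delta$ denote
the tails by $\bar x_k:=\sum_{i\geq k}x_i$, and define
\begin{equation}\label{eq:T0}
T_0(x):=\Bigl\{z\in\Delta:\sum_{i>k}\theta(z_i)\geq\bar x_k
\text{ for all }k\in\N\Bigr\}.
\end{equation}
This set contains the shifted sequence $(0,x_0,x_1,\dots)$. Let $T(x)$ be the
closed convex hull of $T_0(x)$. We first verify \eqref{eq:scalar} and then show
that $T$ has no fixed point.

\smallskip\noindent
\emph{Step 1: the gain.} Let $x,y\in\Delta$, $z\in T_0(x)$ and $\varepsilon>0$.
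Put $t:=d(x,y)\leq1$ and $m:=\gamma(t)<1$. Since $x$ and $y$ have the same
total mass, $\bar y_k\leq\bar x_k+t$ for all $k$. Choose $N$ such that
$q:=\bar y_N\leq\min\{\varepsilon,1-m\}$.

Let $u$ be the sequence with the tails $\bar u_k=\min\{\bar z_k,1-m-q\}$. It is
obtained from $z$ by removing the mass $m+q$ at the lowest indices, so
$0\leq u\leq z$. With the unit vectors $\delta_i$ of $\ell^1$ define
\[
v:=u+m\,\delta_N+\sum_{i\geq N}y_i\,\delta_{i+1}.
\]
Then $v\in\Delta$ and $d(z,v)\leq m+q\leq\gamma(t)+\varepsilon$. To see that
$v\in T_0(y)$ we distinguish three cases.
\begin{itemize}
\item If $k\geq N$, then $\sum_{i>k}\theta(v_i)\geq\bar v_{k+1}\geq\bar y_k$.
\item If $k<N$ and $\bar z_{k+1}\geq1-m-q$, then
$\sum_{i>k}\theta(v_i)\geq\bar v_{k+1}=1\geq\bar y_k$.
\item If $k<N$ and $\bar z_{k+1}<1-m-q$, then $u_i=z_i$ for all $i>k$. Thus
$v_i\geq z_i$ for $i>k$ and $v_N\geq z_N+m$, which gives
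\[
\sum_{i>k}\theta(v_i)\geq\sum_{i>k}\theta(z_i)+\theta(m)
\geq\bar x_k+t\geq\bar y_k.
\]
\end{itemize}
So $T_0$ satisfies \eqref{eq:scalar}. Taking closed convex hulls does not
increase the Hausdorff distance. Hence $T$ satisfies \eqref{eq:scalar} too.

\smallskip\noindent
\emph{Step 2: an estimate on $T_0(x)$.} For $z\in T_0(x)$ put
$D_j=D_j(z):=\bar x_j-\bar z_{j+1}$. We claim that
\begin{equation}\label{eq:D}
D_k^+\leq4\sum_{j\geq k}x_j\,\omega(|D_j|+x_j),\qquad k\in\N.
\end{equation}
We may assume that $D_k>0$. By \eqref{eq:theta} and \eqref{eq:T0},
\begin{equation}\label{eq:Dz}
D_k\leq\sum_{i>k}z_i\,\omega(z_i).
\end{equation}
The numbers $D_j-x_j$ and $D_{j+1}-z_{j+1}$ are both equal to
$\bar x_{j+1}-\bar z_{j+1}$, which tends to zero as $j\to\infty$. Telescoping
therefore gives
\begin{equation}\label{eq:tel}
\sum_{j\geq k}\int_{D_j-x_j}^{D_j}\omega(|s|)\,ds
=\int_0^{D_k}\omega(s)\,ds+\sum_{i>k}\int_{D_i-z_i}^{D_i}\omega(|s|)\,ds.
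\end{equation}
The $j$th term on the left is at most $x_j\,\omega(|D_j|+x_j)$. Among all
intervals of length $r>0$, the integral of $\omega(|s|)$ is smallest on the one
centred at zero, and there it equals
\[
2\int_0^{r/2}\omega(s)\,ds\geq2\int_0^{r/2}\frac sr\,\omega(r)\,ds
=\frac{r\,\omega(r)}4.
\]
So the right-hand side of \eqref{eq:tel} is at least
$\frac14\sum_{i>k}z_i\,\omega(z_i)$. Together with \eqref{eq:Dz} this proves
\eqref{eq:D}.

\smallskip\noindent
\emph{Step 3: averaging.} Suppose that $x\in T(x)$. Every $z\in T_0(x)$
satisfies $\theta(\bar z_{k+1})\geq\bar x_k$, that is,
$\bar z_{k+1}\geq\gamma(\bar x_k)$. This inequality passes to the closed convex
hull. Hence $\bar x_k\geq\gamma^k(1)>0$ for all $k$, and $x$ has infinitely
many positive entries.

There are finitely supported probability measures $\mu_l$ on $T_0(x)$ whose
barycentres converge to $x$. Write $E_l$ for the mean with respect to $\mu_l$,
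and put
\[
\eta_j:=\limsup_{l\to\infty}E_lD_j^+.
\]
We have $E_lD_j\to\bar x_j-\bar x_{j+1}=x_j$, and so $\eta_j\geq x_j$. Since
$|D_j|=2D_j^+-D_j$, we also have
\[
\limsup_{l\to\infty}E_l(|D_j|+x_j)=2\eta_j.
\]
Apply $E_l$ to \eqref{eq:D}, use Jensen's inequality for $\omega$, and let
$l\to\infty$. The $j$th term of the series is bounded by $x_j\,\omega(2)$, so
the upper limit can be estimated term by term. We obtain
\begin{equation}\label{eq:R}
x_k\leq\eta_k\leq R_k:=4\sum_{j\geq k}x_j\,\omega(2\eta_j).
\end{equation}

\smallskip\noindent
\emph{Step 4: the contradiction.} We finish with a discrete form of Osgood's
uniqueness argument. The sequence $R_k$ is nonincreasing and tends to zero. It
is positive, because $\eta_j\geq x_j>0$ for infinitely many $j$. By
\eqref{eq:R},
\[
R_k-R_{k+1}\leq8x_k\,\omega(R_k)\leq8R_k\,\omega(R_k).
\]
Choose $k_0$ with $\omega(R_{k_0})\leq1/16$. For $k\geq k_0$ we get
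$R_{k+1}\geq R_k/2$. Hence $\omega(R_{k+1})\geq\omega(R_k)/2$ and
\[
\int_{R_{k+1}}^{R_k}\frac{ds}{\omega(s)}
\leq\frac{R_k-R_{k+1}}{\omega(R_{k+1})}\leq16x_k.
\]
Summing over $k\geq k_0$ yields $\int_0^{R_{k_0}}ds/\omega(s)\leq16$. This
contradicts the divergence of the integral, so $T$ has no fixed point.
\end{proof}

\section{Conclusions}\label{sec:concl}

The small gain condition guarantees a fixed point for maps with compact values,
but not for maps with closed bounded values. For the latter the exact condition
is summability of the iterates of the gain operator. This answers Reich's
question in the negative and shows that the classical sufficient condition
cannot be improved for any continuous nondecreasing gain. For the gains
\eqref{eq:theta} the same condition is necessary even for convex values on a
convex subset of $\ell^1$.

The characterization does not cover gains that are discontinuous or not
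monotone. For $n\geq2$ necessity is proved in the class of all vector metric
spaces, and we do not claim it for product spaces alone. We also do not decide
what happens on convex subsets of a Hilbert space.

\appendix
\section{Proof of Lemma~\ref{lem:Q}}\label{app:Q}

Let $j_0,\dots,j_{p-1}$ be distinct indices, $p\geq1$, and let $j_p=j_0$. We
first show that
\begin{equation}\label{eq:cycle}
\gamma_{j_pj_{p-1}}\circ\dots\circ\gamma_{j_1j_0}(t)\leq t,\qquad t\geq0.
\end{equation}
Suppose that this fails at some $t$, necessarily positive. Put $s_{j_0}:=t$ and
$s_{j_l}:=\gamma_{j_lj_{l-1}}(s_{j_{l-1}})$ for $0<l<p$, and let all other
components of $s$ be zero. Then $\Gamma(s)\geq s$, contrary to \eqref{eq:sgc}.

The number $\Gamma^n(a)_i$ is the maximum of
$\gamma_{j_nj_{n-1}}\circ\dots\circ\gamma_{j_1j_0}(a_{j_0})$ over all sequences
$j_0,\dots,j_n$ with $j_n=i$. Each such sequence repeats an index and so
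contains a cycle as in \eqref{eq:cycle}. Removing this cycle gives a shorter
sequence with the same ends and with a value that is not smaller. Hence
$\Gamma^n(a)\leq Q(a)$ and
\[
\Gamma(Q(a))=\max\{\Gamma(a),\dots,\Gamma^n(a)\}\leq Q(a).
\]
By monotonicity the sequence $\Gamma^k(Q(a))$ is nonincreasing and dominates
$\Gamma^k(a)$. Its limit is a fixed point of $\Gamma$, which is zero by
\eqref{eq:sgc}. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:compact}}\label{app:compact}

The two-point example in the proof of Theorem~\ref{thm:main} shows that
\eqref{eq:sgc} is necessary. For sufficiency we use the standard device of
letting $T$ act on compact sets.

Since the values of $T$ are compact, \eqref{eq:gains} holds with
$\varepsilon=0$. If $A$ is compact, then so is $T(A):=\bigcup_{x\in A}T(x)$.
Indeed, if $u_m\in T(x_m)$ and $x_m\to x\in A$, then the distance from $u_m$ to
the compact set $T(x)$ tends to zero. For nonempty compact sets $A$ and $B$,
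repeated use of \eqref{eq:gains} gives
\begin{equation}\label{eq:H}
H(T^k(A),T^k(B))\leq|\Gamma^k(H(A,B)\one)|.
\end{equation}

Fix $x_0\in X$ and put $A_k:=T^k(\{x_0\})$. By \eqref{eq:H} and
Lemma~\ref{lem:Q}, $H(A_k,A_{k+1})\to0$. Given $r>0$, choose $m\geq1$ with
$|\Gamma^m(r\one)|\leq r/2$. Then choose $k$ with $H(A_k,A_{k+p})\leq r/2$ for
$0\leq p\leq m$. If $H(A_k,A_{k+p})\leq r$ for some $p$, then \eqref{eq:H}
gives
\[
H(A_k,A_{k+p+m})\leq H(A_k,A_{k+m})+H(T^m(A_k),T^m(A_{k+p}))\leq r.
\]
By induction $H(A_k,A_{k+p})\leq r$ for all $p$. As $r$ was arbitrary,
$\bigcup_kA_k$ is totally bounded and hence relatively compact.

Choose successively $x_{k+1}\in T(x_k)$ with
$d(x_k,x_{k+1})\leq\Gamma^k(d(x_0,x_1))$. Since $x_k\in A_k$, a subsequence
$x_{k_l}$ converges to some $x$. By Lemma~\ref{lem:Q} also $x_{k_l+1}\to x$.
The distance from $x_{k_l+1}$ to $T(x)$ is at most $|\Gamma(d(x_{k_l},x))|$,
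which tends to zero. Therefore $x\in T(x)$. \hfill$\Box$

\end{document}
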